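\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Equivalence of two constructions of the mKdV hierarchies]{A short
proof of the equivalence of two constructions of the mKdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Enriquez and Frenkel that the
Drinfeld-Sokolov and Feigin-Frenkel constructions of the mKdV hierarchies
produce the same cosets and the same flows. It applies to every affine
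algebra. The Feigin-Frenkel isomorphism and the existence and uniqueness of
the dressing operator are proved along the way.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\g$ be a centerless affine algebra with Cartan subalgebra $\h$, and let
$p_n$, $n\in\pm I$, be the standard basis of its principal abelian subalgebra
$\ab$. The modified Korteweg-de Vries (mKdV) hierarchy of $\g$ is a family of
commuting flows on the operators
$$
L=\pa_z+p_{-1}+\bu(z),\qquad \bu(z)\in\h .
$$
We compare two constructions of these flows. Both use the prounipotent group
$N_+$ of $\g$ and its subgroup $A_+$, whose Lie algebra is the positive part
$\ab_+$ of $\ab$.

Drinfeld and Sokolov \cite{DS} start from a \emph{dressing operator}, that
is, an $N_+$--valued function $M(z)$ such that
\begin{equation}\label{ds}
M^{-1}LM=\pa_z+p_{-1}+\bh,\qquad \bh(z)\in\ab_+ .
\end{equation}
They show that $M$ exists and that its coset in $N_+/A_+$ is unique. Their
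$n$th flow is the zero curvature equation
\begin{equation}\label{zc}
\pa_{t_n}\bu=[L,(Mp_{-n}M^{-1})_-],\qquad n\in I,
\end{equation}
where the minus sign selects the terms of principal degree $\leq0$.

Feigin and Frenkel \cite{FF} start from the space $N_+/A_+$, on which each
$p_{-n}$ acts by a vector field. They identify this space with the space of
jets of $\bu$ so that $p_{-1}$ acts as $\pa_z$. A function $\bu(z)$ then
determines a curve $K(z)$ in $N_+/A_+$, and $p_{-n}$ determines a derivation
$\pa_n$ of the ring of differential polynomials in $\bu$.

The main result of Enriquez and Frenkel \cite[Theorems 3 and 4]{EF} is that
$$
M(z)A_+=K(z)\qquad\text{and}\qquad \pa_{t_n}=\pa_n\quad(n\in I).
$$
The case of $\widehat{\mathfrak{sl}}_2$ had been treated in \cite{E}. There
are two proofs in \cite{EF}, and both take the theorems of \cite{DS} and
\cite{FF} as input. The first classifies the elements commuting with $L$ by an
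induction on the degree, and a second induction shows that $M^{-1}K\in A_+$.
The other proof uses the central extension of $\g$ and a character count to
construct coordinates on $N_+$ and a section of $N_+\to N_+/A_+$, and then
invokes the uniqueness of $M$. Frenkel's lectures \cite{F} follow \cite{EF},
and prove the theorem of \cite{FF} by computing differentials and comparing
characters. Ben-Zvi and Frenkel \cite{BF} obtain a much more general
correspondence between moduli of bundles and affine opers, in which the
Drinfeld-Sokolov gauge supplies the inverse map.

Our proof rests on one observation. For $x\in N_+$, consider the two
conditions
\begin{equation}\label{two}
(xp_{-1}x^{-1})_0=\bu,\qquad [L,xp_{-1}x^{-1}]=0 .
\end{equation}
Read on $N_+/A_+$, they are the definition of $K$. Conjugated by $x$, they are
the definition of $M$. So there is no need to construct two elements and
compare them. The two inductions, the section and the central extension are
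not used, and the theorem of Drinfeld and Sokolov becomes a corollary. The
same equations show that the jets of $\bu$ are triangular coordinates on
$N_+/A_+$, which proves the theorem of Feigin and Frenkel without characters.
The only result we quote is the decomposition of $\g$ in
Proposition~\ref{kac}, on which both constructions already depend.

The formulas that we use are known. That $K$ satisfies \eqref{two} is Lemma~2
and Proposition~3 of \cite{EF}; we rederive it. The study of the equation
$[L,\mathcal V]=0$ degree by degree is the method of Wilson \cite{W}. The coset
representatives of Sect.~2.1 are the usual ones in the dressing method, see
\cite{DS} and \cite[Proposition 2.1]{HM}. What we add is the use of
\eqref{two} as a characterization of both cosets, and the resulting shortening
of the argument.

Sect.~2 contains the construction of Feigin and Frenkel, with proofs. In
Sect.~3 we identify first the cosets and then the flows, and work out an
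example.

\section{Cosets and jets.}

\subsection{Notation.}
Take any affine Kac-Moody algebra, twisted or not, with Chevalley generators
$e_i,f_i$ and simple roots $\al_i$, $i=0,\ldots,l$. Let $\g$ be its derived
algebra modulo the center. The principal gradation $\g=\bigoplus_j\g_j$ is
given by $\deg e_i=1$, $\deg f_i=-1$. Its components are finite-dimensional,
$\g_0=\h$, and $\al_1,\ldots,\al_l$ form a basis of $\h^*$. We write $\xi_j$
for the component of $\xi$ of degree $j$, and set $\xi_+=\sum_{j>0}\xi_j$,
$\xi_-=\sum_{j\leq0}\xi_j$ and $\n_+=\bigoplus_{j>0}\g_j$. Put
$$
p=p_{-1}=\sum_{i=0}^l\frac{(\al_i,\al_i)}{2}f_i,\qquad
\ab=\operatorname{Ker}(\ad p),\qquad \s=\operatorname{Im}(\ad p).
$$
Let $I$ consist of the positive integers congruent to an exponent modulo the
Coxeter number, counted with multiplicity.

\begin{prop}[{\cite[Proposition 3.8]{K}; see also
\cite[Propositions 1.1, 1.2]{F}}]\label{kac}
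The subalgebra $\ab$ is abelian and has a basis $p_n$, $n\in\pm I$, with
$\deg p_n=n$. Moreover, $\g=\ab\oplus\s$.
\end{prop}

It follows that $\s_0=\h$, and that the map $T\xi=[\xi,p]$ is a bijection
$\s_{j+1}\to\s_j$ for every $j$.

For a commutative $\C$--algebra $R$, let $\g(R)$ be the Lie algebra of series
$\sum_{j\geq j_0}\xi_j$ with $\xi_j\in\g_j\otimes R$. We use the same notation
for graded subspaces of $\g$. The groups $N_+(R)=\exp\n_+(R)$ and
$A_+(R)=\exp\ab_+(R)$ are defined by the Campbell-Hausdorff formula, and
$x\xi x^{-1}$ means $e^{\ad w}\xi$ for $x=e^w$. All these series are finite in
each degree.

For $y\in\s_+(R)$ and $c\in\ab_+(R)$, the component of degree $j$ of
$\log(e^ye^c)$ is $y_j+c_j$ plus a Lie polynomial in components of lower
degree. Since $\g_j=\s_j\oplus\ab_j$, every $x\in N_+(R)$ is uniquely of the
form $e^ye^c$, with $y$ and $c$ polynomial in $\log x$. Thus $\C[N_+/A_+]$ is
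the polynomial ring in the coordinates of $y_1\in\s_1,\ y_2\in\s_2,\ldots$,
and evaluation identifies the cosets in $N_+(R)/A_+(R)$ with the algebra
homomorphisms $\C[N_+/A_+]\to R$.

\subsection{The vector fields.}
In \cite{FF} the group $N_+$ is viewed as the big cell of the flag manifold
$B_-\backslash G$, on which $\g$ acts from the right. Let $v\in\ab$,
$x\in N_+$ and $\xi=xvx^{-1}$. If $\ep^2=0$, then
\begin{equation}\label{factor}
xe^{\ep v}=e^{\ep\xi_-}\cdot e^{\ep\xi_+}x ,
\end{equation}
and the first factor on the right lies in $B_-$. So $v$ acts by the vector
field $v^Rx=\xi_+x$. As $\xi$ depends only on the coset $xA_+$, this field
descends to $N_+/A_+$. For $w\in\ab$ and $\eta=xwx^{-1}$, the Leibniz rule
gives
\begin{equation}\label{action}
v^R\eta=[\xi_+,\eta].
\end{equation}
These vector fields commute, because $[\xi,\eta]=0$ and hence
$$
[v^R,w^R]x=\bigl([\xi_+,\eta]+[\xi,\eta_+]-[\xi_+,\eta_+]\bigr)_+x
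=\bigl([\xi,\eta]-[\xi_-,\eta_-]\bigr)_+x=0 .
$$

Set $D=p^R$, and consider the function
$$
X=xpx^{-1}=p+X_0+X_1+\cdots
$$
on $N_+/A_+$. By \eqref{action} we have $DX=[X_+,X]=[X,X_-]$, that is,
\begin{equation}\label{lax}
DX=[X,p+X_0].
\end{equation}

\subsection{Jet coordinates.}
Let $\pi_0=\C[u_i^{(k)}]_{1\leq i\leq l,\,k\geq0}$ be the ring of differential
polynomials in $u_i=\al_i(\bu)$, with $\pa_zu_i^{(k)}=u_i^{(k+1)}$.

\begin{thm}[Feigin-Frenkel]\label{iso}
The map $u_i^{(k)}\mapsto\al_i(D^kX_0)$ is an isomorphism of differential
algebras $(\pi_0,\pa_z)\to(\C[N_+/A_+],D)$. The coordinates of
$X_0,X_1,\ldots$ generate $\C[N_+/A_+]$.
\end{thm}

\begin{proof}
In degree $j\geq0$, equation \eqref{lax} reads $DX_j=TX_{j+1}+[X_j,X_0]$.
Applying it $k$ times, we get
\begin{equation}\label{iter}
D^kX_0=T^kX_k+(\text{a polynomial in }X_0,\ldots,X_{k-1}).
\end{equation}
Expanding $X=e^{\ad y}p$, we see that $X_j$ is $Ty_{j+1}$ plus a polynomial in
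$y_1,\ldots,y_j$. Therefore
$$
D^kX_0=T^{k+1}y_{k+1}+(\text{a polynomial in }y_1,\ldots,y_k).
$$
The map $T^{k+1}:\s_{k+1}\to\h$ is bijective. Hence the passage from
$y_1,y_2,\ldots$ to $X_0,DX_0,\ldots$ is a triangular change of variables, and
has a polynomial inverse. This proves the first assertion. The second follows
from the first and \eqref{iter}.
\end{proof}

\begin{rem}
This is the isomorphism used in \cite{FF,EF}. There $u_i$ is the function
$p\cdot\varphi_i$ on $N_+$, where $\varphi_i$ is the highest weight vector of
the contragredient Verma module of weight $\al_i$. As a function on $B_-N_+$,
this vector is $\varphi_i(bx)=\al_i(b)$, with $\al_i$ regarded as a character
of $B_-$. So \eqref{factor} gives $p\cdot\varphi_i=\al_i(X_0)$. This is a
special case of a formula of Kostant \cite{Kos}, and it serves as the
definition of $u_i$ in \cite{F}.\qed
\end{rem}

By definition, $\pa_n$ is the derivation of $\pi_0$ that corresponds to
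$p_{-n}^R$ under Theorem~\ref{iso}. It commutes with $\pa_1=\pa_z$.

\section{Comparison with the dressing method.}

\subsection{Equality of the cosets.}
Let $R$ be a commutative $\C$--algebra with a derivation $\pa_z$, let
$\bu\in\h\otimes R$, and put $L=\pa_z+p+\bu$. By Theorem~\ref{iso} there is
exactly one homomorphism of differential algebras
$$
(\C[N_+/A_+],D)\to(R,\pa_z)\qquad\text{with}\qquad X_0\mapsto\bu .
$$
The corresponding coset $K\in N_+(R)/A_+(R)$ is the Feigin-Frenkel coset of
$\bu$. When $R$ is the ring of smooth functions of $z$, its value $K(z)$ is
the point whose coordinates $u_i^{(k)}$ form the jet of $\bu$ at $z$.

The group $N_+(R)$ acts by gauge transformations,
$$
x^{-1}Lx=\pa_z+x^{-1}\pa_z(x)+x^{-1}(p+\bu)x,
$$
where $x^{-1}\pa_z(x)\in\n_+(R)$ is the logarithmic derivative. As in
\eqref{ds}, we call $x$ a dressing operator if
$x^{-1}Lx\in\pa_z+p+\ab_+(R)$.

\begin{thm}\label{cosets}
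An element $x\in N_+(R)$ is a dressing operator for $L$ if and only if it
belongs to the coset $K$.
\end{thm}

\begin{proof}
We show that each of the two properties is equivalent to \eqref{two}, that is,
to
$$
X_0(x)=\bu,\qquad [L,X(x)]=0 .
$$

The element $x$ belongs to $K$ if and only if evaluation at $x$ sends $X_0$ to
$\bu$ and intertwines $D$ with $\pa_z$. It suffices to test the last property
on generators, and by Theorem~\ref{iso} we may take the coordinates of $X$. By
\eqref{lax}, the test is $\pa_zX(x)=[X(x),p+X_0(x)]$. When $X_0(x)=\bu$, this
is the equation $[L,X(x)]=0$.

Now define $\bh\in\g(R)$ by $x^{-1}Lx=\pa_z+p+\bh$. If $x=e^w$, then $\bh$ has
no terms of negative degree, and
$$
\bh_0=\bu-[w_1,p]=\bu-X_0(x).
$$
Moreover,
$$
x^{-1}[L,X(x)]\,x=[\pa_z+p+\bh,\,p]=[\bh,p].
$$
So the first condition in \eqref{two} says that $\bh\in\n_+(R)$, and the
second says that $\bh\in\ab(R)$. Together they say that $x$ is a dressing
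operator.
\end{proof}

For smooth functions, Theorem~\ref{cosets} gives $M(z)A_+=K(z)$, which is
Theorem~3 of \cite{EF}.

\begin{rem}
We have not assumed that a dressing operator exists. Theorem~\ref{cosets} shows
that it does, and that it is unique up to right multiplication by $A_+(R)$.
Taking $R=\pi_0$ and then specializing $\bu$, we see that $M$ and $\bh$ can be
chosen to be differential polynomials in $\bu$. This recovers
\cite[Proposition 6.2]{DS} for the operators $L$.\qed
\end{rem}

\subsection{Equality of the flows.}
Take $R=\pi_0$, identified with $\C[N_+/A_+]$. Then $\bu=X_0$, and $K$
corresponds to the identity homomorphism. Let $M$ be a dressing operator. The
Drinfeld-Sokolov derivation $\pa_{t_n}$ is the derivation of $\pi_0$ that
commutes with $\pa_z$ and acts on $\bu$ by \eqref{zc}.

\begin{thm}\label{flows}
For every $n\in I$, the right hand side of \eqref{zc} lies in $\h\otimes\pi_0$,
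and $\pa_{t_n}=\pa_n$.
\end{thm}

\begin{proof}
Put $Y=Mp_{-n}M^{-1}$. Since $\ab$ is abelian, \eqref{ds} gives $[L,Y]=0$, so
$[L,Y_-]=-[L,Y_+]$. The left hand side has only terms of degree $\leq0$, and
the right hand side only terms of degree $\geq0$. Both are therefore equal to
the degree zero term of the right hand side:
$$
\pa_{t_n}\bu=[Y_1,p].
$$
By Theorem~\ref{cosets} we also have $Y=Kp_{-n}K^{-1}$, so \eqref{action}
gives $\pa_nX=[Y_+,X]$. The degree zero part of this equation is
$$
\pa_n\bu=[Y_1,p].
$$
The two derivations agree on $u_1,\ldots,u_l$ and commute with $\pa_z$, so
they are equal.
\end{proof}

This is Theorem~4 of \cite{EF}. It contains the zero curvature form
$[L,\pa_n+(Kp_{-n}K^{-1})_-]=0$ of the Feigin-Frenkel flows
\cite[Theorem 2]{EF}.

\subsection{The case of $\widehat{\mathfrak{sl}}_2$.}
As an illustration, let $e,H,f$ be the standard basis of $\mathfrak{sl}_2$,
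and take $p=f+t^{-1}e$, $p_{-3}=t^{-1}p$ and $\bu=\frac12uH$. Equation
\eqref{lax} and the matrix identity $X^2=p^2=t^{-1}$ give
$$
X_1=\Bigl(\frac{u'}{4}-\frac{u^2}{8}\Bigr)e
-\Bigl(\frac{u'}{4}+\frac{u^2}{8}\Bigr)tf,\qquad
X_2=\Bigl(\frac{u''}{8}-\frac{u^3}{16}\Bigr)tH .
$$
For $n=3$ we have $Y=t^{-1}X$, so that
$[Y_1,p]=t^{-1}[X_3,p]=t^{-1}\pa_zX_2$. Both constructions thus give the mKdV
equation
$$
\pa_3u=\tfrac14u'''-\tfrac38u^2u' .
$$

\end{document}
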